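\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact bounds on the mass of the 1s exciton in Cu$_2$O}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The 1s exciton of Cu$_2$O is much heavier than its electron and hole together. Existing calculations of its mass use particular central-cell corrections with fitted parameters. We derive bounds that do not depend on the form of the central-cell potential. For the three-orbital valence band with spin-orbit coupling, exchange and an orbital-conserving kinetic energy, the mass is bounded below by an explicit function of the measured 1s--2p spacing and, in the continuum, above by an optimal constant. For the para exciton this gives $1.88m\le M\le2.42m$ to all orders, compared with $m_e+m_h=1.56m$. For single cosine bands we find the exact range of masses that attractive potentials can produce at a given binding energy; its upper end is $2.52m$. With published band parameters, neither model can reach the measured $2.61m$. When orbital mixing is included, we extend the lower bound and obtain, to second order in the band warping, a sum rule for the mass with optimal bounds on both sides.
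\end{abstract}

\maketitle

\section{Introduction}

The yellow excitons of Cu$_2$O follow a hydrogenic series closely, except in their ground state. Three measurements show the size of the exception. 1) The 1s para exciton is bound by 151 meV and the 2p level by only 24 meV, so that the two are 127 meV apart. 2) The 1s ortho exciton lies 12 meV above the para exciton. (These data are collected in Ref.~\cite{AF}.) 3) The para-exciton mass is $2.61m$ \cite{Brandt} and the ortho-exciton mass about $3m$ \cite{Yu}, where $m$ is the free-electron mass, whereas the band masses add up to only $1.56m$.

Kavoulakis, Chang and Baym \cite{KCB} traced these anomalies to central-cell corrections. They added a quartic term to a single pair of bands, treated it to first order with a hydrogenic trial function, and chose its coefficient to reproduce the observed mass. For single cosine bands, Mattis and Gallinar \cite{MG} had earlier expressed the mass exactly through the kinetic energy of the bound pair, which depends on the unknown potential. Later work included the three valence orbitals, as had been done for the exciton dispersion in other materials \cite{Kane}. Schweiner {\it et al.} \cite{S16,S17,Spol} solved the resulting continuum Hamiltonian numerically, and argued that its quadratic terms already account for the mass \cite{S17}. Alvermann and Fehske \cite{AF} diagonalized a three-orbital lattice model with three interaction parameters fitted to the spectrum, and found a para-exciton mass of $2.06m$. Because the interaction at short distances is poorly known, such calculations leave open whether a different central-cell potential would give a very different mass.

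Our aim is to find what the band structure and the measured levels imply for the mass, whatever that potential may be. The main result is the pair of bounds (\ref{ceiling}) and (\ref{floor}). They hold to all orders in the potential, the exchange, the spin-orbit coupling and the difference between the light and heavy hole masses. We also find the optimal relation (\ref{single}) between mass and binding energy for single cosine bands, and a sum rule (\ref{sumrule}) for the complete quadratic valence band.

The physics behind the bounds is the following. Each valence orbital is light along one cubic axis and heavy along the other two, and the spin-orbit coupling $\Delta$ transfers the hole between orbitals. If the transfer is fast compared with the internal motion, the hole responds with its mean inverse mass, and the exciton mass is $m_e+m_h$. If it is slow, each orbital forms its own exciton, and it is the inverse {\it total} mass that is averaged. This gives a heavier particle. The ratio of the two time scales is set by $\Delta$ and the 1s--2p spacing, both of which are known.

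In Sec.~II we define the model and derive an exact expression for the mass. Section~III contains the bounds for one and for three orbitals. In Sec.~IV we include the mixing of the orbitals by the kinetic energy and bound the exchange splitting. Section~V is a summary.

\section{Effective mass approximation with three valence orbitals}

We set $\hbar=m=1$ and label the $\Gamma_5^+$ orbitals $yz,zx,xy$ by $a=x,y,z$. At total momentum ${\bf K}$ the Hamiltonian of the relative motion is \cite{S17}
\begin{equation}
H({\bf K})=\frac{\alpha}{2}({\bf K}-{\bf p})^2+Q({\bf p})+\Delta P_8+V({\bf r})+J({\bf r})\Pi_0 ,
\label{H}
\end{equation}
where $\alpha=1/m_e$ and the kinetic energy of the hole is the orbital matrix
\begin{equation}
Q_{ab}({\bf p})=\left[\frac{\gamma_1}{2}p^2+\gamma_2(3p_a^2-p^2)\right]\delta_{ab}
+3\gamma_3\,p_ap_b\,(1-\delta_{ab}).
\label{Q}
\end{equation}
The operator $P_8=1-P_7$ projects on the $\Gamma_8^+$ hole states, with $(P_7)_{ab}=\sigma_a\sigma_b/3$ in terms of the Pauli matrices of the hole. The operator $\Pi_0$ projects on the electron-hole spin singlet. We omit the small spin-dependent kinetic terms of Ref.~\cite{S17}.

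For numerical values we use \cite{Schoene,S17}
\begin{equation}
m_e=0.99,\quad \gamma_1=1.76,\quad \gamma_2=0.7532,\quad \gamma_3=-0.3668,\quad \Delta=131\ {\rm meV},
\label{par}
\end{equation}
the lattice constant $a_\ell=4.26$ \AA, and the static dielectric constant $\epsilon_0=7.5$. The band-edge hole mass is $m_h=1/\gamma_1$, so that $M_0\equiv m_e+m_h=1.558$, and the reduced mass is $\mu=0.361$.

The potential $V$ and the exchange interaction $J\ge0$ are arbitrary real functions of cubic symmetry, no more singular than $1/r$. Contact terms are understood as narrow wells or barriers; none of our bounds depends on their width. We assume only that the 1s level in question is bound, i.e., that it is an isolated eigenvalue.

Until Sec.~IV we take $\gamma_3=0$, so that the kinetic energy conserves the orbital. The Hamiltonian then splits into four blocks \cite{AF}. To display them, let $|0\rangle$ be the spin singlet and $|j\rangle=\sigma_j|0\rangle$, $j=x,y,z$, the triplet states. For $j=0,x,y,z$ define
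\begin{equation}
|a,j\rangle=|a\rangle_{\rm orb}\otimes\sigma_a|j\rangle .
\label{basis}
\end{equation}
Then $P_7|b,j\rangle=\frac13\sum_a|a,j\rangle$, and $|a,j\rangle$ is a spin singlet if $a=j$ and a triplet otherwise. In block $j$, therefore,
\begin{equation}
(H\psi)_a=\Big[\frac{\alpha}{2}({\bf K}-{\bf p})^2+\frac12\sum_i\beta_{ai}p_i^2+V+J\delta_{aj}\Big]\psi_a
+\frac{\Delta}{3}\sum_b(\psi_a-\psi_b).
\label{block}
\end{equation}
Here $\beta_{ai}$ equals $\beta_1=\gamma_1+4\gamma_2$ for $a=i$ and $\beta_2=\gamma_1-2\gamma_2$ otherwise; both are positive. The para exciton is the ground state of block $j=0$, and the three ortho excitons are the ground states of the other blocks.

If ${\bf r}$ is restricted to a simple cubic lattice and each Cartesian term $k_i^2/2$ is replaced by $(1-\cos k_ia_\ell)/a_\ell^2$, Eq.~(\ref{block}) becomes the model of Ref.~\cite{AF} with general $V$ and $J$. We treat the lattice and the continuum together. On the lattice, $\int$ denotes a sum over sites and $\partial_i$ a forward difference quotient.

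At $K=0$ the off-diagonal elements of (\ref{block}) in the variables $(a,{\bf r})$ are non-positive and connect all configurations. By the Perron-Frobenius theorem \cite{RS}, the ground state $\psi$ of each block is nondegenerate and has $\psi_a({\bf r})>0$. It is consequently even in each coordinate. Let $E$ be its energy and $n_a=\int\psi_a^2$, with $\sum_an_a=1$. We define
\begin{equation}
\rho_{ai}({\bf r})=\psi_a({\bf r})^2\quad\text{(continuum)},\qquad
\rho_{ai}({\bf r})=\psi_a({\bf r})\psi_a({\bf r}+a_\ell{\bf e}_i)\quad\text{(lattice)}.
\end{equation}
In both cases $\int\rho_{ai}\le n_a$. For real functions $f_a({\bf r})$, the state $f\psi$ with components $f_a\psi_a$ satisfies $2\langle f\psi|H-E|f\psi\rangle=\langle[f,[H,f]]\rangle$, that is,
\begin{equation}
2\langle f\psi|H-E|f\psi\rangle=\sum_{a,i}(\alpha+\beta_{ai})\int\rho_{ai}(\partial_if_a)^2
+\frac{2\Delta}{3}\sum_{a<b}\int\psi_a\psi_b(f_a-f_b)^2 .
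\label{gsr}
\end{equation}

Now give the exciton a small momentum along the axis $l$, so that $E(K)=E+K^2/2M_l+\cdots$. The operator $\partial H/\partial K$ is purely imaginary and $\psi$ is positive. The exact first-order change of the wavefunction can therefore be written as $iKf_a\psi_a$ with real $f_a$. By the variational principle of second-order perturbation theory, the exact coefficient of $K^2$ is the minimum of that coefficient over the states $\psi_ae^{iKf_a}$. Inserting these states in (\ref{block}), we obtain
\begin{equation}
\frac1{M_l}=\min_f\Big\{\sum_{a,i}\int\rho_{ai}\big[\alpha(\delta_{il}-\partial_if_a)^2+\beta_{ai}(\partial_if_a)^2\big]
+\frac{2\Delta}{3}\sum_{a<b}\int\psi_a\psi_b(f_a-f_b)^2\Big\}.
\label{exact}
\end{equation}
The interactions $V$ and $J$ enter only through the positive weights. Minimum principles of this type are familiar from the superfluid fraction of a solid \cite{Leggett} and the diffusion constant of a reversible random walk \cite{KV}.

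Below, $M$ denotes the mean mass, defined by $1/M=\frac13\sum_l1/M_l$. The para-exciton mass $M_p$ is isotropic, so the average matters only for the ortho-exciton mass $M_o$.

\section{Central-cell corrections to the mass}

We begin with the mechanism of Ref.~\cite{KCB}, the flattening of a single pair of bands, and treat cosine bands without expanding them. This is the lattice model with $\gamma_2=J=0$. The three components of $\psi$ are then equal, and
\begin{equation}
H(0)=W(1-T)+V,\qquad W=\frac{3}{\mu a_\ell^2},
\end{equation}
where $T$ averages a function over the six neighboring sites. The choice $f_a=(m_h/M_0)\,x_l$ minimizes every term of (\ref{exact}) separately and gives
\begin{equation}
M=M_0/\langle T\rangle ,
\label{MGf}
\end{equation}
which is the result of Mattis and Gallinar \cite{MG}. The question is how small $\langle T\rangle$ can be for an attractive potential, $V\le0$, with a given binding energy $E_b=-E$.

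Let $z=W/(W+E_b)$ and $G_z=(1-zT)^{-1}=\sum_nz^nT^n$. The Schr\"odinger equation reads $\psi=G_zs$, with the non-negative source $s=-V\psi/(W+E_b)$. Since $zTG_z^2=z\,\partial_zG_z$ and $G_z^2=G_z+zTG_z^2$,
\begin{equation}
z\langle T\rangle=\frac{N}{1+N},\qquad
N=\frac{\langle s|z\,\partial_zG_z|s\rangle}{\langle s|G_z|s\rangle}.
\label{N}
\end{equation}
The kernel $G_z({\bf r})$ is the generating function of random walks from the origin to ${\bf r}$. Cutting each walk at its first arrival at ${\bf r}$ gives $G_z({\bf r})=\Phi_z({\bf r})G_z(0)$, where $\Phi_z({\bf r})$ is a power series in $z$ with non-negative coefficients. Hence
\begin{equation}
z\,\partial_zG_z({\bf r})\ge N_0\,G_z({\bf r}),\qquad N_0=z\,\partial_z\ln G_z(0),
\end{equation}
with equality only at ${\bf r}=0$. Because $s\ge0$, it follows that $N\ge N_0$. Together with $\langle T\rangle<1$, Eqs.~(\ref{MGf}) and (\ref{N}) then give
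\begin{equation}
M_0<M\le M_{\max}\equiv M_0\,z\left(1+\frac1{N_0}\right).
\label{single}
\end{equation}
Equality holds only if $s$ is confined to one site. Thus, at fixed binding energy, the on-site attraction gives the heaviest exciton. The on-site problem itself is well known \cite{Korn}; Eq.~(\ref{single}) shows that it is extremal.

Every mass in the interval (\ref{single}) occurs. For a wide square well with binding energy $E_b$, the depth tends to $E_b$ as the radius grows. The kinetic energy $\langle|V|\rangle-E_b$ then tends to zero, and $M\to M_0$. Adding an on-site attraction, while reducing the depth so as to keep $E_b$ fixed, leads continuously to $M_{\max}$.

To evaluate the bound we write $\xi^2=6E_b/W$ and $G_z(0)=(6+\xi^2){\cal G}(\xi)/4\pi$. The band-edge expansion of the simple cubic Green function \cite{Joyce} gives
\begin{equation}
\frac{M_0}{M_{\max}}=1+\frac{\xi^2}{6}+\frac{\xi\,{\cal G}}{3\,{\cal G}'},\qquad
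{\cal G}=3.1759-\xi-0.1529\,\xi^2+\frac{\xi^3}{8}+O(\xi^4).
\end{equation}
With the parameters (\ref{par}) and $E_b=151$ meV, $\xi=0.510$ and $M_{\max}=2.52m$. With the values $m_h=0.69m$ and $E_b=153$ meV of Ref.~\cite{KCB}, $\xi=0.544$ and $M_{\max}=2.79m$. The mass $3m$ obtained there with an adjusted quartic coefficient cannot be produced in cosine bands by any attractive potential. Even the limiting values require a potential with no Coulomb tail.

We turn to three orbitals, with arbitrary $\gamma_2$, $\Delta$ and $J$, and with $V$ of either sign. For $k=1,2$ let
\begin{equation}
w_k=\alpha+\beta_k,\qquad \theta_k=\frac{\alpha}{w_k},\qquad
h_k(c)\equiv\alpha(1-c)^2+\beta_kc^2=\frac{1}{m_e+1/\beta_k}+w_k(c-\theta_k)^2 .
\label{hk}
\end{equation}
In Eq.~(\ref{exact}) we drop the spin-orbit term and the terms with $i\ne l$, all of which are non-negative, and minimize the rest point by point. This gives
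\begin{equation}
\frac1{M_l}\ge\sum_a\frac{\int\rho_{al}}{m_e+1/\beta_{al}} .
\end{equation}
In the continuum $\int\rho_{al}=n_a$. Each orbital is light along exactly one axis, so the occupations $n_a$ drop out of the average over $l$. For the para and the ortho excitons alike, we find
\begin{equation}
M\le M_\infty,\qquad
\frac1{M_\infty}=\frac13\left(\frac1{m_e+1/\beta_1}+\frac2{m_e+1/\beta_2}\right).
\label{ceiling}
\end{equation}

For the opposite bound, which holds on the lattice as well, we use in (\ref{exact}) the trial phases
\begin{equation}
f_a=c_1x_l\quad(a=l),\qquad f_a=c_2x_l\quad(a\ne l).
\label{trial}
\end{equation}
These allow the light and the heavy orbitals to carry different shares of the total momentum. Using $\int\rho_{al}\le n_a$ and averaging over $l$, we have
\begin{equation}
\frac1M\le\frac13h_1(c_1)+\frac23h_2(c_2)+\lambda(c_1-c_2)^2,\qquad
\lambda=\frac{2\Delta}{9}\sum_l\sum_{b\ne l}\int x_l^2\,\psi_l\psi_b>0 .
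\label{lin}
\end{equation}
With $A=w_1/3$ and $B=2w_2/3$, minimization over $c_1$ and $c_2$ yields
\begin{equation}
\frac1M\le\frac1{M_\infty}+\frac{(\theta_2-\theta_1)^2}{A^{-1}+B^{-1}+\lambda^{-1}} .
\label{series}
\end{equation}

The wavefunction now enters only through $\lambda$, which we bound by a measured energy. Let $\omega$ be the distance from $E$ to the lowest state of odd parity, i.e., the 1s--2p spacing. The states $f\psi$ built from (\ref{trial}) are odd, so that $\langle f\psi|H-E|f\psi\rangle\ge\omega\|f\psi\|^2$. For $c_1=c_2$ this is the usual bound on the radius of a bound state \cite{BM}; we keep the two constants independent. Pointwise,
\begin{equation}
c_1^2\psi_l^2+c_2^2\sum_{b\ne l}\psi_b^2\ge\sqrt2\,c_1c_2\sum_{b\ne l}\psi_l\psi_b .
\end{equation}
Equation (\ref{gsr}), averaged over $l$, therefore implies
\begin{equation}
Ac_1^2+Bc_2^2+\lambda(c_1-c_2)^2\ge2g\lambda\,c_1c_2,\qquad g\equiv\frac{3\omega}{\sqrt2\,\Delta}.
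\end{equation}
Since this holds for all $c_1$ and $c_2$, we must have $(1+A/\lambda)(1+B/\lambda)\ge(1+g)^2$. Solving for $1/\lambda$ and substituting in (\ref{series}), we arrive at
\begin{equation}
\frac1M\le\frac1{M_\infty}+\frac{2AB\,(\theta_2-\theta_1)^2}{A+B+\sqrt{(A-B)^2+4AB(1+g)^2}} .
\label{floor}
\end{equation}

The right side contains only the band parameters and $\omega$. At $g=0$ it equals the minimum of (\ref{lin}) with $c_1=c_2$, which is $1/M_0$. For $\gamma_2\ne0$ it decreases strictly with $g$, so that every interaction makes the exciton heavier than $m_e+m_h$. As $g\to\infty$ it tends to $1/M_\infty$, and the two bounds close on each other. This limit is realized in the continuum by a Coulomb potential of increasing strength, for which $\omega$ grows without bound. The constant $M_\infty$ in (\ref{ceiling}) is therefore optimal.

For Cu$_2$O, Eq.~(\ref{par}) gives $A=1.928$, $B=0.842$, $\theta_1=0.175$, $\theta_2=0.799$ and $1/M_\infty=0.413$. The spacing is $\omega=127$ meV for the para exciton and 115 meV for the ortho exciton, and the last term of (\ref{floor}) is 0.119 and 0.125, respectively. In the continuum, then,
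\begin{equation}
1.88m\le M_p\le2.42m,\qquad 1.86m\le M_o\le2.42m .
\label{window}
\end{equation}
Reducing $\omega$ by 7 meV, to allow for fine structure of the 2p level, lowers the left sides by about $0.01m$. The observed spacing alone thus forces a mass enhancement of at least 20\% for the para exciton, but no choice of $V$ and $J$ gives the observed enhancement.

The band parameters of Ref.~\cite{AF} are $1/\beta_1=0.16$, $1/\beta_2=3.10$ and $\Delta=128$ meV, for which $M_0=1.43m$. Equation (\ref{floor}) then gives $M_p\ge1.71m$, consistent with the value $2.06m$ computed there. Equation (\ref{ceiling}) limits the continuum version of that model to $2.21m$.

\section{Complete valence band of Cu$_2$O -- orbital mixing and exchange}

We now restore $\gamma_3$ and work in the continuum. The four blocks are coupled and the wavefunction is no longer positive, so that Eq.~(\ref{exact}) does not apply. The lower bound nevertheless survives if the trial phase is attached to the spin rather than to the orbital.

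Let $\psi$ be the para exciton, which we take to be the nondegenerate, even ground state, as observed. Let $\delta$ be its weight outside the block $j=0$. The projector $\Pi$ on the spin state $|x\rangle$ commutes with every term of (\ref{H}) except $\Delta P_8$. For ${\bf K}$ along $x$ we use the trial state
\begin{equation}
\exp\{iKx[c_1\Pi+c_2(1-\Pi)]\}\,\psi .
\end{equation}
The terms of its energy linear in $K$ vanish by parity. The quadratic terms do not contain $\gamma_3$, because $\partial^2Q/\partial p_x^2$ is diagonal.

By cubic symmetry, the orbital $x$ occurs together with the spin state $|x\rangle$ with probability $(1-\delta)/3$, and with another spin state with probability $\delta/3$. The spin state $|x\rangle$ occurs with another orbital with probability $\delta'/3$, where $\delta'\le\delta$. Therefore
\begin{align}
\frac1{M_p}\le{}&\frac13h_1(c_1)+\frac23h_2(c_2)+\lambda'(c_1-c_2)^2\nonumber\\
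&+\frac{\delta}{3}\,[h_1(c_2)-h_1(c_1)]+\frac{\delta'}{3}\,[h_2(c_1)-h_2(c_2)],
\label{mix}
\end{align}
with $\lambda'=-2\Delta\,{\rm Re}\langle x\Pi\psi|P_8|x(1-\Pi)\psi\rangle$.

In the basis (\ref{basis}), $\Pi$ selects at most one of the three states of each block, so that $\|\Pi P_8(1-\Pi)\|=\sqrt2/3$. It follows that $\lambda'\le(\sqrt2\Delta/3)\langle x^2\rangle$. The odd state $x\psi$ gives $2\omega\langle x^2\rangle\le\langle[x,[H,x]]\rangle=\alpha+\gamma_1$, and hence $\lambda'\le(\alpha+\gamma_1)/2g$. For $\theta_1\le c_1\le c_2\le\theta_2$ both square brackets in (\ref{mix}) are non-negative, and we may replace $\delta'$ by $\delta$. Thus, for any $\gamma_3$,
\begin{equation}
\frac1{M_p}\le\frac13h_1(c_1)+\frac23h_2(c_2)+\frac{\alpha+\gamma_1}{2g}(c_1-c_2)^2+2\gamma_2\,\delta\,(c_2^2-c_1^2).
\label{floor3}
\end{equation}
The choice $c_1=0.276$, $c_2=0.567$ gives $m/M_p\le0.536+0.37\,\delta$. The yellow s-like part of the wavefunction lies entirely in the block $j=0$, so $\delta$ is at most the weight of all other admixtures. If this does not exceed 10\%, the order of magnitude quoted in Ref.~\cite{KCB} for the yellow-green mixing, then $M_p>1.74m$.

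\subsection{Sum rule for the mass}

Equation (\ref{floor3}) does not reveal in which direction $\gamma_3$ changes the mass. To find this we expand in the warping $\tilde Q=Q-\gamma_1p^2/2$, keeping $V$, $J$ and $\Delta$ to all orders. After the shift ${\bf p}\to{\bf p}+\theta{\bf K}$, with $\theta=\mu/m_e$,
\begin{equation}
H({\bf K})=\frac{K^2}{2M_0}+H_0+\Delta P_8+J\Pi_0+\tilde Q({\bf p}+\theta{\bf K}),\qquad H_0=\frac{p^2}{2\mu}+V .
\end{equation}
The unperturbed para state is $\phi({\bf r})\sum_a|a,0\rangle/\sqrt3$, where $\phi$ is the ground state of $H_0$, with energy $-E_b$.

The matrix $\tilde Q$ is symmetric and traceless, which implies $\sum_{ab}\sigma_a\tilde Q_{ab}\sigma_b=0$ and $P_7\tilde QP_7=0$. It also does not act on the spins. It therefore takes the para state into a pure $\Gamma_8^+$ state that is a spin triplet, on which the exchange vanishes. The first-order energy is zero, and the second-order energy is
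\begin{equation}
-\frac13\sum_{a,b}\langle\phi|\tilde Q_{ab}({\bf p}+\theta{\bf K})\,{\cal R}\,\tilde Q_{ab}({\bf p}+\theta{\bf K})|\phi\rangle,\qquad
{\cal R}=(H_0+E_b+\Delta)^{-1}.
\end{equation}

Take ${\bf K}$ along $x$. The cross term between $\tilde Q({\bf p})$ and $\tilde Q({\bf K})$ is proportional to $\langle\phi|\tilde Q_{ab}({\bf p})|\phi\rangle$, which vanishes by cubic symmetry. The remaining term of order $K^2$ contains $\partial\tilde Q/\partial p_x$ twice. This matrix has diagonal elements $(4,-2,-2)\gamma_2p_x$, and off-diagonal elements $3\gamma_3p_y$ and $3\gamma_3p_z$, each occurring twice. Summing their squares, we obtain
\begin{equation}
\frac1{M_p}=\frac1{M_0}-\frac{\mu^3}{m_e^2}\,(8\gamma_2^2+12\gamma_3^2)\,S+O(\gamma_{2,3}^3),\qquad
S=\frac2\mu\langle p_x{\cal R}p_x\rangle=\sum_n\frac{f_n\,\omega_n}{\omega_n+\Delta}.
\label{sumrule}
\end{equation}
Here $\omega_n$ and $f_n=2|\langle n|p_x|\phi\rangle|^2/\mu\omega_n$ are the energies and oscillator strengths of the dipole transitions out of the 1s state, including the continuum, and $\sum_nf_n=1$.

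To this order the mass is fixed by the infrared absorption spectrum of the exciton, and $\gamma_3$ increases it. The levels of $H_0$ may be replaced by the observed ones, since the difference affects only higher orders. From $\omega_n\ge\omega$ we have $S\ge\omega/(\omega+\Delta)$, with equality for a harmonic potential.

An upper bound on $S$ follows from the binding energy when $V$ is spherical, attractive, and vanishes at infinity. Put $\kappa^2=2\mu E_b$, $k^2=2\mu\Delta$ and $q^2=\kappa^2+k^2$. We use the variational principle
$\langle v|{\cal R}|v\rangle=\max_\chi[2\langle v|\chi\rangle-\langle\chi|{\cal R}^{-1}|\chi\rangle]$
with $v=\partial_x\phi$ and $\chi=-\mu F\phi$. Integration by parts gives
\begin{equation}
S=\max_F\int\phi^2\left[2\partial_xF-(\nabla F)^2-k^2F^2\right].
\label{Smax}
\end{equation}

Write $\phi=u(r)/r$ and $u_0=e^{-\kappa r}$. The Wronskian $u'u_0-uu_0'$ has derivative $2\mu Vuu_0\le0$ and vanishes at infinity. It is therefore non-negative, and $u^2/u_0^2$ is non-decreasing. A non-decreasing function is a positive superposition of step functions. The radial density $u^2$ is thus an average over $R\ge0$ of the normalized densities $2\kappa e^{-2\kappa(r-R)}$ on $r>R$. The maximum of an average does not exceed the average of the maxima, so $S\le\langle S_R\rangle$, where $S_R$ is the maximum (\ref{Smax}) for one such density.

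This maximum can be found exactly. With $\phi_0=e^{-\kappa r}/r$ and $F=Y(r)\,x/r$, the Euler equation of the concave functional (\ref{Smax}) is $(\nabla^2-q^2)(F\phi_0)=2\partial_x\phi_0$. Its natural boundary condition is $Y'(R)=1$, and the solution is
\begin{equation}
Y=\frac2{k^2}\left(\kappa+\frac1r\right)-\frac{R^2+2/k^2}{D}\left(q+\frac1r\right)e^{-(q-\kappa)(r-R)},
\end{equation}
where $D=1+(q-\kappa)R+q(q-\kappa)R^2$. At the maximum, $S_R$ is the mean of $\partial_xF$, i.e., of $(Y'+2Y/r)/3$. The integrals follow from $\int_R^\infty e^{-\eta(r-R)}(r^{-2}+\eta/r)\,dr=1/R$, with $\eta=2\kappa$ and $\eta=q+\kappa$. In terms of $b=q/\kappa=(1+\Delta/E_b)^{1/2}$ the result is
\begin{equation}
S_R=\frac{2}{3(1+b)}\left[1+\frac{1+3b}{(1+b)\,D}\right].
\label{SR}
\end{equation}
Since $D\ge1$, we conclude that
\begin{equation}
\frac{\omega}{\omega+\Delta}\le S\le\frac{4(1+2b)}{3(1+b)^2}.
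\label{Sbounds}
\end{equation}
The upper bound is optimal as well. For a well of shrinking range and fixed $E_b$, the density $\phi^2$ tends to the one with $R=0$, and by (\ref{Smax}) $S$ tends to $S_{R=0}$.

The known Coulomb tail narrows the interval. Suppose that the central-cell correction is attractive, $V\le-e^2/\epsilon_0r$. Define $t=2\kappa r$, $X=2\kappa R$ and $\nu=\mu e^2/\epsilon_0\kappa\le1$. Then $D=1+d_1X+d_2X^2$, with $d_1=(b-1)/2$ and $d_2=b(b-1)/4$.

The variable $t$ is the sum of $X$ and an independent exponential variable of unit mean. Hence $\langle S_R\rangle=\langle\ell(t)\rangle$, where $\ell(X)=S_R-dS_R/dX$. The function $\ell$ is non-increasing, because its derivative has the sign of
\begin{equation}
D(D''-D')-2D'^2=-2(4d_2-d_1^2)(D-1)-2d_2XD\le0 .
\end{equation}
Let $u_C=W_{\nu,1/2}(t)$ be the decaying Coulomb solution at energy $-E_b$, which is positive for $\nu\le1$. The same Wronskian argument shows that $u/u_C$ and $u_C/u_0$ are both non-decreasing. Replacing the density $u^2$ by the normalized density $\varrho\propto u_C^2$ can therefore only increase $\langle\ell\rangle$. Thus $S\le\langle S_R\rangle$, with the distribution of $R$ now that of $\varrho$.

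Two moments suffice to bound this average. The Coulomb equation gives $\varrho'''=(1-4\nu/t)\varrho'+2\nu\varrho/t^2$. Multiplying by $t^2$ and by $t^3$ and integrating, we find $\langle t\rangle=3\nu+\varrho(0)$ and $\langle t^2\rangle=2+\frac{10}{3}\nu\langle t\rangle$. In terms of $X$,
\begin{equation}
\langle X\rangle\ge3\nu-1,\qquad \langle X^2\rangle=2+\left(\tfrac{10}{3}\nu-2\right)(1+\langle X\rangle).
\end{equation}
Now $X^2D/(D-1)=X^2+X/(d_1+d_2X)$, and the last term is concave. The Schwarz and Jensen inequalities then give
\begin{equation}
1-\left\langle\frac1D\right\rangle\ge\frac{\langle X\rangle^2}{\langle X^2\rangle+\langle X\rangle/(d_1+d_2\langle X\rangle)} .
\label{moments}
\end{equation}
For $\nu\ge3/5$ the right side increases with $\langle X\rangle$, so we may set $\langle X\rangle=3\nu-1$.

For Cu$_2$O, $b=1.367$ and $\nu=0.760$. Equation (\ref{Sbounds}) gives $0.49\le S\le0.89$. The right side of (\ref{moments}) is 0.236, and Eq.~(\ref{SR}) then improves the upper bound to $S\le0.75$. The coefficient of $S$ in (\ref{sumrule}) is 0.295, so the second-order mass lies between $2.0m$ and $2.4m$.

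The bounds on $S$ are rigorous, but this last interval is only an estimate of the true mass, because the warping in Cu$_2$O is not small ($4\gamma_2\mu\approx1.1$). One limit can be checked: for $\gamma_3=0$ and $\Delta\to0$, the second-order formula gives $2.36m$, against the exact $2.42m$.

\subsection{Exchange splitting}

The positivity of the ground state also limits the ortho-para splitting $\Delta E_{\rm ex}$. We return to $\gamma_3=0$, on the lattice or in the continuum. The block $j=z$ differs from the para block only by the term $J\ge0$ acting on the component $a=z$. That component is strictly positive, so $\Delta E_{\rm ex}>0$ unless $J$ vanishes identically.

For an upper bound we form from the para wavefunction the trial state $(\psi_x,\psi_y,0)$, on which the exchange vanishes. Its squared norm is $2/3$. The overlaps $\int\psi_a\psi_b$ with $a\ne b$ are equal by symmetry, and $\langle P_7\rangle=\frac13\sum_{ab}\int\psi_a\psi_b$ fixes their value at $\frac13-\frac12\langle P_8\rangle$. Equation (\ref{gsr}) with $f=(1,1,0)$ then gives
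\begin{equation}
0<\Delta E_{\rm ex}\le\Delta\left(\frac13-\frac{\langle P_8\rangle}{2}\right)\le\frac\Delta3 ,
\label{split}
\end{equation}
where $\langle P_8\rangle$ is the green admixture of the para exciton.

The constant $1/3$ cannot be improved. For $\gamma_2=0$ and a large $J$ of long range, the $z$ component is expelled, and the lowest eigenvalue of $\Delta P_8$ on the two remaining components is $\Delta/3$. However strong the exchange, the splitting in this model cannot exceed 44 meV; the observed value is 12 meV.

\section{Summary}

We have bounded the mass of the 1s exciton without specifying the central-cell potential. For three valence orbitals with an orbital-conserving kinetic energy, the measured 1s--2p spacing implies the lower bound (\ref{floor}), both on the lattice and in the continuum. In the continuum the mass cannot exceed the optimal constant (\ref{ceiling}). For single cosine bands and attractive potentials, Eq.~(\ref{single}) gives the exact range of masses at a given binding energy. With orbital mixing, the lower bound takes the form (\ref{floor3}), and to second order in the warping the mass obeys the sum rule (\ref{sumrule}), with the optimal bounds (\ref{Sbounds}).

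With the band parameters (\ref{par}), single cosine bands give at most $2.52m$ and the orbital-conserving continuum model at most $2.42m$. Both fall short of the measured $2.61m$ and $3m$. These numbers inherit the uncertainty of the band parameters; a 5\% larger $\gamma_2$ would raise $M_\infty$ to the measured para-exciton mass.

We have not proved an upper bound to all orders in $\gamma_3$. The second-order estimate suggests that orbital mixing does not close the gap. If so, the remaining mass must come from effects outside the quadratic Hamiltonian (\ref{H}), such as lattice non-parabolicity acting together with the three orbitals, or the dynamical coupling to phonons.

\end{document}
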